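\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,amsfonts}

\DeclareSymbolFont{rsfscript}{OMS}{rsfs}{m}{n}
\DeclareSymbolFontAlphabet{\mathrsfs}{rsfscript}

\newcommand{\A}{\mathrsfs{A}}
\newcommand{\B}{\mathrsfs{B}}
\newcommand{\pp}{\mathbf{p}}

\title{Elementary Hardness Proofs \\for Synchronizing Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Berlinkov's theorem that, unless
$\mathcal{P}=\mathcal{NP}$, the reset threshold of a binary
$n$-state automaton cannot be approximated in polynomial time within
a certain multiple of $\ln n$. The proof is one direct reduction
from Partition, uses no probabilistically checkable proofs, and also
yields the stronger bound $n^{1-\varepsilon}$ of Gawrychowski and
Straszak. Independently, we give a direct proof of Berlinkov's
companion result on reachable partial automata.
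\end{abstract}

\section{Approximating the reset threshold}
\label{sec_approx}

Let $\A=\langle Q,\Sigma,\delta\rangle$ be an \emph{automaton} with
a finite set of states $Q$, a finite alphabet $\Sigma$ and a
transition function $\delta:Q\times\Sigma\to Q$. It is \emph{binary}
if $|\Sigma|=2$. We write $q.w$ for the state reached from $q$ by
reading a word $w$, and put $S.w=\{q.w\mid q\in S\}$ for
$S\subseteq Q$. If $|Q.w|=1$, then $w$ is a \emph{reset word} and
$\A$ is \emph{synchronizing}. The length of a shortest reset word is
the \emph{reset threshold} $rt(\A)$.

A \emph{sink} is a state fixed by all letters. In an automaton with
a sink $z$, the reset words are the words that send every state to
$z$. Since the states can be sent there one after another, such an
automaton is synchronizing exactly when $z$ is accessible from every
state, and this can be checked in polynomial time.

An algorithm $M$ approximates the reset threshold within
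\emph{performance ratio} $\rho(n)$ in a class of synchronizing
automata if $rt(\A)\le M(\A)\le\rho(n)\,rt(\A)$ for every $n$-state
automaton $\A$ of this class.

Eppstein~\cite{Ep90} showed that computing $rt(\A)$ is
$\mathcal{NP}$-hard. Hardness of approximation was proved for
constant ratios by Berlinkov~\cite{BerConst}, and for a logarithmic
ratio over growing alphabets by Gerbush and Heeringa~\cite{GH}. The
main theorem of~\cite{BerTwo} excludes, unless
$\mathcal{P}=\mathcal{NP}$, every ratio below $0.5\,c_{sc}\ln n$ for
binary automata. Here $c_{sc}$ is the constant in the
non-approximability theorem for Set-Cover from~\cite{AMS}, and the
argument needs both that theorem and size estimates taken from its
proof. Later Gawrychowski and Straszak~\cite{GS} raised the bound to
$n^{1-\varepsilon}$ by means of the probabilistically checkable
proofs of H{\aa}stad and Zuckerman. Thus both arguments rest on
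strong forms of the PCP theorem, and both finish with a separate
passage to two letters.

We obtain both bounds from the plain $\mathcal{NP}$-completeness of
Partition. An instance of this problem is a list $c=(c_1,\dots,c_m)$
of positive integers written in binary. For a word
$x=x_1\cdots x_m\in\{0,1\}^m$ put
$$\sigma(x)=\sum_{i=1}^m(-1)^{x_i}c_i,$$
and call $c$ \emph{solvable} if $\sigma(x)=0$ for some $x$.

\begin{theorem}[Karp~\cite{Karp}]
\label{th_karp}
It is $\mathcal{NP}$-complete to decide whether a given instance of
Partition is solvable.
\end{theorem}

Let $\ell$ be the total number of binary digits in $c$, so that
$m\le\ell$ and $|\sigma(x)|<2^{\ell}$. The gap between reset
thresholds will come from the following observation.

\begin{remark}
\label{rem_primes}
If $\sigma(x)=0$, then every prime divides $\sigma(x)$. Otherwise at
most $\ell$ primes do, because their product is less than $2^\ell$.
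\end{remark}

Testing an equality modulo small primes is the classical method of
fingerprints (see e.g.~\cite{KR}). Lipton~\cite{Lipton} used
fingerprints to check computations in small space, and
Condon~\cite{Condon} used such checking to prove non-approximability
of the max word problem for matrices. From~\cite{GS} we take the
layout of the automaton (disjoint gadgets that share a sink and
restart after a failure) and the idea of counting the gadgets served
by one piece of a reset word. The device of waiting on $0$ and
proceeding on $1$ comes from the binary encoding in~\cite{BerTwo}.

Fix an integer $d\ge1$. Put $k=\ell^d$ and let $P$ be the set of the
first $k$ primes. For each tuple $\pp=(p_1,\dots,p_d)\in P^d$ we
build a gadget with $d$ stages, where stage $j$ reads a word $x$ and
tests whether $p_j$ divides $\sigma(x)$. Formally, the automaton
$\A_d(c)$ has the alphabet $\{0,1\}$, a sink $z$, and the states
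$$(\pp,j,i,r),\qquad \pp\in P^d,\quad 1\le j\le d,\quad
0\le i\le m,\quad r\in\mathbb{Z}/p_j\mathbb{Z}.$$
Write $q_{\pp,j}=(\pp,j,0,0)$ for $1\le j\le d$, and let
$q_{\pp,d+1}=z$. A letter $b$ acts by
\begin{equation}
\label{eq_delta}
(\pp,j,i,r).b=\begin{cases}
(\pp,\,j,\,i+1,\,r+(-1)^bc_{i+1}) & \text{if } i<m;\\
(\pp,j,m,r) & \text{if } i=m,\ b=0;\\
q_{\pp,j+1} & \text{if } i=m,\ b=1,\ r=0;\\
q_{\pp,1} & \text{if } i=m,\ b=1,\ r\ne0.
\end{cases}
\end{equation}

\begin{lemma}
\label{lem_gap}
If $c$ is solvable, then $\A_d(c)$ has a reset word of length
$(d+1)(m+1)$. Otherwise it has no reset word shorter than
$k^{d-1}(m+1)$.
\end{lemma}
\begin{proof}
A \emph{block} is a word $u=x0^h1$ with $x\in\{0,1\}^m$ and $h\ge0$.
For such a word put $\sigma(u)=\sigma(x)$. By~\eqref{eq_delta}, for
$1\le j\le d$ we have
\begin{equation}
\label{eq_block}
q_{\pp,j}.u=\begin{cases}
q_{\pp,j+1} & \text{if $p_j$ divides $\sigma(u)$};\\
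q_{\pp,1} & \text{otherwise}.
\end{cases}
\end{equation}

Suppose that $\sigma(x)=0$. The word $0^m1$ sends every state to
some $q_{\pp,j}$ with $1\le j\le d+1$, and by~\eqref{eq_block} the
word $(x1)^d$ sends all of these to $z$. Hence $0^m1(x1)^d$ is a
reset word.

Now suppose that $c$ is not solvable, and let $w$ be a reset word.
Cutting off blocks from the left, write $w=u_1\cdots u_tv$, where
$u_1,\dots,u_t$ are blocks and no prefix of $v$ is a block. The word
$v$ has no $1$ beyond its first $m$ letters, so it sends no state
$q_{\pp,j}$ with $j\le d$ to $z$. Therefore
$q_{\pp,1}.u_1\cdots u_t=z$ for every $\pp\in P^d$.
By~\eqref{eq_block}, the state $q_{\pp,1}$ can reach $z$ only by
passing the stages $1,\dots,d$ on consecutive blocks. So for every
$\pp$ there is an $s$ with $0\le s\le t-d$ such that
$$p_j \text{ divides } \sigma(u_{s+j})\quad\text{for } j=1,\dots,d.$$
All the numbers $\sigma(u_i)$ are nonzero. By
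Remark~\ref{rem_primes}, a given $s$ leaves at most $\ell$ choices
for each $p_j$, and so it serves at most $\ell^d=k$ of the $k^d$
tuples. Thus $t\ge k^{d-1}$, and each block has at least $m+1$
letters. \qed
\end{proof}

It remains to count the states. By Chebyshev's elementary
estimate~\cite[Theorem~9]{HW}, the $k$-th prime is $O(k\log k)$. We
only need that it is $O(k^2)$. Since $m\le k$, for fixed $d$ the
number of states of $\A_d(c)$ is
\begin{equation}
\label{eq_size}
n\le 1+k^d\,d\,(m+1)\max P=O(k^{d+3}).
\end{equation}
The set $P$ can be found by trial division, so $\A_d(c)$ can be
built in time polynomial in $\ell$. We arrive at the main result.

\begin{theorem}
\label{th_main}
Let $0<\varepsilon<1$. If $\mathcal{P}\ne\mathcal{NP}$, then the
reset threshold of binary $n$-state synchronizing automata cannot be
approximated in polynomial time within performance ratio
$O(n^{1-\varepsilon})$. In particular, it cannot be so approximated
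within ratio $C\ln n$ for any constant $C$.
\end{theorem}
\begin{proof}
Suppose that a polynomial time algorithm $M$ has ratio
$O(n^{1-\varepsilon})$, and fix $d=\lceil5/\varepsilon\rceil$. Given
an instance $c$, build $\A=\A_d(c)$. Reject if $\A$ is not
synchronizing, and otherwise accept if and only if
$M(\A)<k^{d-1}(m+1)$.

As $M(\A)\ge rt(\A)$, Lemma~\ref{lem_gap} shows that every
unsolvable instance is rejected. Since
$(d+3)(1-\varepsilon)\le d-2$, we get
$n^{1-\varepsilon}=O(k^{d-2})$ from~\eqref{eq_size}. For a solvable
instance Lemma~\ref{lem_gap} therefore gives
$$M(\A)\le O(n^{1-\varepsilon})\,(d+1)(m+1)=O(k^{d-2})\,(m+1),$$
and the instance is accepted as soon as $k=\ell^d$ exceeds a
constant. Treating the finitely many smaller instances by exhaustive
search, we solve Partition in polynomial time. So
$\mathcal{P}=\mathcal{NP}$ by Theorem~\ref{th_karp}. The last claim
holds because $\ln n=O(\sqrt n)$. \qed
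\end{proof}

Taking $C=0.5\,c_{sc}$ gives the main theorem of~\cite{BerTwo}.
Theorem~\ref{th_main} carries over to every fixed alphabet with more
than two letters, since duplicating a letter does not change the
reset threshold. The exponent is best possible, as the ratio $n-1$
is attained in polynomial time~\cite{GH}. Our reduction needs $d$ to
be constant, and so it leaves open ratios such as $n/\ln n$.

\section{Recognizing synchronizing partial automata}
\label{sec_partial}

This section treats the other problem studied in~\cite{BerTwo} and
is not needed for Theorem~\ref{th_main}. In a \emph{partial}
automaton some transitions may be undefined, and $S.w$ consists of
those states $q.w$, $q\in S$, that are defined. A reset word is
still a word with $|Q.w|=1$. A partial automaton is \emph{reachable}
if all its states are accessible from one of them. (The definition
in~\cite{BerTwo} also asks for a set of final states accessible from
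every state, and $Q$ is always such a set.)

In~\cite{BerTwo}, the hardness of synchronizing these automata and
an exponential bound on their reset thresholds are derived from two
theorems of Vorel~\cite{Vorel} on strongly connected automata.
Strong connectivity can be avoided, and we start from a classical
result instead.

\begin{theorem}[Kozen~\cite{Kozen}]
\label{th_kozen}
Given a list of automata over $\{0,1\}$, each with an initial state
and a set of final states, it is $PSPACE$-complete to decide whether
some word is accepted by all of them.
\end{theorem}

The next lemma combines the usual reduction to subset
synchronization (see~\cite{Rystsov,Vorel}) with the cycle of new
states and the unary encoding of letters from~\cite{BerTwo}.

\begin{lemma}
\label{lem_partial}
Let $\A=\langle Q,\{0,1\},\delta\rangle$ be an automaton with all
transitions defined, and let $S,F\subseteq Q$, $S\ne\varnothing$.
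Call a word $u$ \emph{good} if $S.u\subseteq F$. In polynomial time
one can build a reachable binary partial automaton $\B$ with
$O(|Q|)$ states that is synchronizing if and only if a good word
exists. In that case some good word has length at most $rt(\B)$.
\end{lemma}
\begin{proof}
Add to $\A$ two sinks $f,g$ and a letter $2$ that sends $F$ to $f$
and $Q\setminus F$ to $g$. Let $S'=S\cup\{f\}=\{s_0,\dots,s_{h-1}\}$,
where $h\ge2$. Then $|S'.u|=1$ if and only if $u$ begins with a good
word followed by $2$.

The automaton $\B$ has the letters $a,b$, the states
$y_0,\dots,y_{h-1}$, and the states $(q,e)$ with $q\in Q\cup\{f,g\}$
and $e\in\{0,1,2\}$. We put
\begin{align*}
y_i.a&=y_{(i+1)\bmod h}, & (q,e).a&=(q,e+1)\quad\text{if } e<2,\\
y_i.b&=(s_i,0), & (q,e).b&=(q.e,0),
\end{align*}
leave $(q,2).a$ undefined, and delete the states not accessible from
$y_0$.

The word $a^3b$ maps the state set of $\B$ onto $S'\times\{0\}$. So
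if $|S'.e_1\cdots e_t|=1$, then $a^3b\,a^{e_1}b\cdots a^{e_t}b$
resets $\B$. Conversely, a reset word $w$ of $\B$ contains $b$,
because $a$ permutes the states $y_i$. Write
$w=a^{e_0}b\,a^{e_1}b\cdots a^{e_t}b\,a^{e_{t+1}}$. After the first
$b$ the image of the state set contains $S'\times\{0\}$. From then
on all states of the image have the same second component, so each
further letter is defined on all of them or on none. As the final
image is a singleton, $e_1,\dots,e_t\le2$ and
$|S'.e_1\cdots e_t|=1$. This gives a good word shorter than $w$.
\qed
\end{proof}

For the exponential bound we store $m$ bits in a set of states, as
in~\cite{Vorel}, but update them by a linear feedback shift register
(see~\cite{Golomb}) in place of a counter.

\begin{theorem}
\label{th_partial}
It is $PSPACE$-complete to decide whether a reachable binary partial
automaton is synchronizing. For infinitely many $n$ there is such an
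automaton with $n$ states and reset threshold $2^{\Omega(n)}$.
\end{theorem}
\begin{proof}
A reset word can be guessed letter by letter while only the current
image is stored, so the problem is in $PSPACE$ by Savitch's
theorem~\cite{Savitch}. For hardness, apply Lemma~\ref{lem_partial}
to the disjoint union of the automata in Theorem~\ref{th_kozen},
with $S$ and $F$ the sets of their initial and final states.

Let $m\ge2$ and let $\alpha$ generate the multiplicative group of
the field $\mathbb{F}_{2^m}$. Each element of the field is uniquely
written as $v=\sum_{i=0}^{m-1}v_i\alpha^i$ with
$v_i\in\mathbb{F}_2$. Put $\gamma=\alpha^m$. Take a sink $\bot$ and
the states $(i,r)$ with $0\le i<m$ and $r\in\mathbb{F}_2$, and let a
letter $e\in\{0,1\}$ act by
$$(i,r).e=\begin{cases}
(i+1,\,r+e\gamma_{i+1}) & \text{if } i<m-1;\\
(0,\,e\gamma_0) & \text{if } i=m-1,\ r=e;\\
\bot & \text{if } i=m-1,\ r\ne e.
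\end{cases}$$
Put $T(v)=\{(i,v_i)\mid 0\le i<m\}$. Then $T(v).e=T(\alpha v)$ if
$e=v_{m-1}$, and $\bot\in T(v).e$ otherwise. So for $S=T(1)$ and
$F=T(\alpha^{-1})$, a good word of length $t$ exists if and only if
$\alpha^t=\alpha^{-1}$. The least such $t$ is $2^m-2$.
Lemma~\ref{lem_partial} now gives a synchronizing automaton with
$O(m)$ states and reset threshold at least $2^m-2$. \qed
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMS}
Alon, N., Moshkovitz, D., Safra, S.: Algorithmic Construction of
Sets for $k$-Restrictions. ACM Trans. Algorithms 2(2), pp. 153--177
(2006)

\bibitem{BerConst}
Berlinkov, M.V.: Approximating the Minimum Length of Synchronizing
Words Is Hard. Theory Comput. Syst. 54(2), pp. 211--223 (2014)

\bibitem{BerTwo}
Berlinkov, M.V.: On Two Algorithmic Problems about Synchronizing
Automata. In: DLT 2014, Lect.\ Notes Comp.\ Sci. 8633, pp. 61--67
(2014)

\bibitem{Condon}
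Condon, A.: The Complexity of the Max Word Problem and the Power of
One-Way Interactive Proof Systems. In: STACS 1991, Lect.\ Notes
Comp.\ Sci. 480 (1991)

\bibitem{Ep90}
Eppstein, D.: Reset Sequences for Monotonic Automata. SIAM J.
Comput. 19, pp. 500--510 (1990)

\bibitem{GS}
Gawrychowski, P., Straszak, D.: Strong Inapproximability of the
Shortest Reset Word. In: MFCS 2015, Lect.\ Notes Comp.\ Sci. 9234,
pp. 243--255 (2015), arXiv:1408.5248

\bibitem{GH}
Gerbush, M., Heeringa, B.: Approximating Minimum Reset Sequences.
In: CIAA 2010, Lect.\ Notes Comp.\ Sci. 6482, pp. 154--162 (2011)

\bibitem{Golomb}
Golomb, S.W.: Shift Register Sequences. Holden-Day (1967)

\bibitem{HW}
Hardy, G.H., Wright, E.M.: An Introduction to the Theory of Numbers,
5th edn. Oxford University Press (1979)

\bibitem{Karp}
Karp, R.M.: Reducibility among Combinatorial Problems. In:
Complexity of Computer Computations, pp. 85--103, Plenum Press
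(1972)

\bibitem{KR}
Karp, R.M., Rabin, M.O.: Efficient Randomized Pattern-Matching
Algorithms. IBM J. Res. Dev. 31(2), pp. 249--260 (1987)

\bibitem{Kozen}
Kozen, D.: Lower Bounds for Natural Proof Systems. In: Proc. 18th
Symp. on Foundations of Computer Science, pp. 254--266 (1977)

\bibitem{Lipton}
Lipton, R.J.: Efficient Checking of Computations. In: STACS 1990,
Lect.\ Notes Comp.\ Sci. 415, pp. 207--215 (1990)

\bibitem{Rystsov}
Rystsov, I.K.: Polynomial Complete Problems in Automata Theory.
Inform. Process. Lett. 16(3), pp. 147--151 (1983)

\bibitem{Savitch}
Savitch, W.J.: Relationships between Nondeterministic and
Deterministic Tape Complexities. J. Comput. Syst. Sci. 4(2),
pp. 177--192 (1970)

\bibitem{Vorel}
Vorel, V.: Subset Synchronization and Careful Synchronization of
Binary Finite Automata. Int. J. Found. Comput. Sci. 27(5) (2016),
arXiv:1403.3972
\end{thebibliography}
\end{document}
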